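\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Pb}{\mathsf P}
\newcommand{\hf}{\mathfrak h}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}

\title{Representations of Noncommutative Riemann Surfaces\\ of Any Genus}
\author{Claude}
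\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the $C$-algebras of a compact regular polynomial level
surface in $\R^3$ have irreducible hermitian representations in every
sufficiently large dimension, and that these converge to the surface. The
commutation relations hold exactly, the genus $g$ is arbitrary, and no symmetry
is assumed. Near a family of Toeplitz matrices, the representations are
classified by the critical points of a function on a moduli space of stable
bundles. This gives at least $2g+1$ of them in each large dimension.
\end{abstract}

\section*{Introduction}

A matrix regularization of a surface replaces functions by $N\times N$ matrices,
in such a way that commutators approach Poisson brackets as $N\to\infty$.
Berezin-Toeplitz quantization provides one for every compact Riemann surface
\cite{BMS94}, but it does not come with a presentation by generators and
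relations. Such presentations were proposed by Arnlind, Bordemann, Hofer, Hoppe
and Shimada \cite{ABHHS}. For a surface $\Sigma\subset\R^3$ given by a polynomial
equation $C=0$, they turn the brackets $\{x,y\}=\partial_zC$,
$\{y,z\}=\partial_xC$, $\{z,x\}=\partial_yC$ into commutation relations with a
parameter $\hbar$. They wrote down these \emph{$C$-algebras} for every genus, and
classified the hermitian representations for a quartic family of spheres and
tori of revolution.

Their graph method was extended to further spheres and tori in
\cite{Arn08,AS09}. For genus $g\geq2$, the closest result known to us is that of
Arnlind \cite{Arn19}, who constructed irreducible representations of dimensions
two and three. A matrix regularization needs representations of unbounded
dimension, and to our knowledge their existence has remained open.

We treat the relations as a variational problem. Toeplitz matrices twisted by a
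projectively flat bundle are almost critical points. We show that the Hessian is
invertible, uniformly in $N$, transversally to unitary conjugations and to
deformations of the bundle. The remaining equations say that a function on the
moduli space of such bundles is stationary. They can be solved because that
space is compact.

The main result is Theorem \ref{thm:main}. It applies to every polynomial $C$,
every self-adjoint ordering of $C$, and every compact regular component $\Sigma$
of $C^{-1}(0)$. Let $\Sigma$ have genus $g$ and symplectic area $2\pi A$, and fix
an integer $r\geq1$, with $r=1$ if $g=0$. Then for all large $N$ coprime to $r$
there are at least
\[
  r^2(g-1)+g+2
\]
inequivalent irreducible $N$-dimensional hermitian solutions of the relations,
with $\hbar=rA/N+O(N^{-2})$, and they converge to $\Sigma$. No finite limits of
$\hbar N$ other than positive integer multiples of $A$ are possible. If the area
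has non-zero derivative with respect to the level, $\hbar$ can be prescribed. As
a consequence, the algebras of \cite{ABHHS} with $g\geq2$ have irreducible
representations of dimension of order $1/\hbar$ for \emph{every} small $\hbar$.

The matrices are not given in closed form, and our classification covers only a
neighbourhood of the Toeplitz family. The constraint $C=0$ holds up to $O(1/N)$
in norm, and exactly in trace when $\hbar$ is not prescribed. Singular surfaces
are not treated.

\medskip
\noindent The plan is the following. Section \ref{sec:classical} contains the
classical deformation problem, and Section \ref{sec:algebra} the algebras and
their action functional. In Section \ref{sec:toeplitz} we prove the facts needed
about Toeplitz matrices, the principal one being a compactness lemma. The
representations are constructed and compared in Section \ref{sec:rep}. Section
\ref{sec:signature} shows that the limit of $\hbar N$ is quantized. Section
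\ref{sec:comparison} returns to the surfaces of \cite{ABHHS}.

\section{Level surfaces and their deformations}\label{sec:classical}

Let $C$ be a real polynomial in $x=(x_1,x_2,x_3)$ and put $n=\grad C$. Let
$\Sigma$ be a compact connected component of $C^{-1}(0)$, of genus $g$, on which
$n\neq0$. The bracket $\{f,h\}=n\cdot(\grad f\times\grad h)$ restricts to
$\Sigma$, and $\dd f\wedge\dd h=\{f,h\}\,\omega$ defines a symplectic form. We
orient $\Sigma$ by $\omega$. As a measure, $\omega$ is Euclidean area divided by
$|n|$, and $\av f$ denotes the mean of $f$ for this measure. Put
$v_f=\{f,\cdot\}$ and $v_j=v_{x_j}$. Then $(v_1h,v_2h,v_3h)=\grad h\times n$, so
the $v_j$ span $T\Sigma$.

Let $2\pi A(s)$ be the symplectic area of the component of $C^{-1}(s)$ near
$\Sigma$, and write $A=A(0)$. This area is the flux of $\zeta=n/|n|^2$, so the
divergence theorem gives
\begin{equation}\label{eq:area}
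  \av(\dv\zeta)=A'(0)/A .
\end{equation}
After multiplying $C$ by a constant, we assume until Theorem \ref{thm:main} that
$A=1$. We also fix a complex structure on $\Sigma$ for which $-\omega$ is
positive.

Fix coprime integers $r$ and $d$ with $0\leq d<r$, where $r=1$ if $g=0$. Let $M$
be the set of isomorphism classes of hermitian bundles of rank $r$ on $\Sigma$
with a unitary connection of curvature $i(d/r)\omega$. By the Narasimhan-Seshadri
theorem, this is the moduli space of stable bundles of rank $r$ and degree $d$.
For $r=1$ it is the Jacobian. We use the following standard facts, for which we
refer to \cite{AB83}.
\begin{enumerate}[(a)]
\item $M$ is a non-empty compact K\"ahler manifold of complex dimension
$r^2(g-1)+1$. The determinant makes it a holomorphic fibre bundle over a complex
torus of dimension $g$.
\item There is a hermitian bundle $E\to\Sigma\times M$ with a unitary connection
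$\nabla$, whose restriction $E_t$ to $\Sigma\times\{t\}$ represents $t$. Each
$E_t$ is irreducible. Thus the only parallel sections of the flat bundle $\hf_t$
of hermitian endomorphisms of $E_t$ are the real constants.
\item Let $R$ be the curvature of $E$. For $\tau\in T_tM$, the $\hf_t$-valued form
$\alpha_\tau=iR(\tau,\cdot)$ on $\Sigma$ is closed, and $\tau\mapsto[\alpha_\tau]$
is an isomorphism $T_tM\to H^1(\Sigma,\hf_t)$.
\end{enumerate}
Every unitary connection over a compact manifold is induced by an isometric
embedding in a trivial bundle \cite{NR61}. Hence we may take $E$ to be the image
of a smooth orthogonal projection $p:\Sigma\times M\to\End(\C^m)$. For an
endomorphism $b=pbp$ of $E$ and tangent vectors $v,w$, we then have
\begin{equation}\label{eq:curv}
  \nabla_vb=p(vb)p,\qquad R(v,w)=p\,[vp,wp]\,p .
\end{equation}
For matrix valued functions we put $\ip b{b'}=r^{-1}\av\tr(b^\dagger b')$. Inner
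products of tuples are summed over the components.

\begin{lemma}\label{lem:count}
A smooth real function on $M$ has at least $r^2(g-1)+g+2$ critical points.
\end{lemma}

\begin{proof}
Pull back a basis of the first cohomology of the torus in (a), and multiply these
$2g$ classes by the K\"ahler class to the power $(r^2-1)(g-1)$. Integration over
the fibres shows that the product is non-zero. By the Lusternik-Schnirelmann
theorem, the number of critical points exceeds the number of factors.
\end{proof}

We treat two cases in parallel. In the \emph{free case}, $\hbar$ will be one of
the unknowns, and we put $\Lambda=\R$. In the \emph{fixed case}, $\hbar$ will be
prescribed; we put $\Lambda=\{0\}$ and assume $A'(0)\neq0$. Components with values
in $\Lambda$ are to be omitted in the fixed case.

Put $\delta_j=\nabla_{v_j}$, and let $C''$ be the Hessian of $C$. For a triple $b$
of sections of $\hf_t$ and $\nu\in\Lambda$, define
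\[
  \ell(b,\nu)=\big(\delta\times b-C''b-\nu n,\ -\ip nb\big),
\]
where $(\delta\times b)_1=\delta_2b_3-\delta_3b_2$, and so on cyclically. The
operator $\ell$ is symmetric, since the $v_j$ preserve $\omega$. For a one-form
$\alpha$ we write $\alpha(v)=(\alpha(v_j))_{j=1,2,3}$, and we put
$w_\tau=\alpha_\tau(v)$.

\begin{lemma}\label{lem:classical}
\begin{enumerate}[(i)]
\item The kernel of $\ell$ consists of the pairs $(\delta u+w_\tau,0)$, where $u$
is a section of $\hf_t$ and $\tau\in T_tM$. If $\delta u+w_\tau=0$, then $\tau=0$
and $u$ is a constant.
\item Let $e_0\in\Lambda$, and let $e\in C^\infty(\Sigma,\R^3)$ be orthogonal to
$\alpha(v)$ for every closed real one-form $\alpha$. Then $\ell(b,\nu)=-(e,e_0)$
has a solution with $b\in C^\infty(\Sigma,\R^3)$ and $\nu\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\hf_t$ as a flat bundle to a neighbourhood of $\Sigma$. For any extension
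of $b$, expanding the double vector product gives
\[
  \delta\times b-C''b=n\dv b-\grad(n\cdot b).
\]
On $\Sigma$ there is a unique decomposition $b=\beta\zeta+\alpha(v)$. Here
$\beta=n\cdot b$, and $\alpha(v)$ is the tangent field whose contraction with
$\omega$ is $\alpha$. Extend $\beta$ constantly along the normals, and extend
$\alpha(v)$ tangentially to the level sets. The Euclidean volume form is
$\dd C\wedge\omega$, so the divergence of $\alpha(v)$ is $\dd\alpha/\omega$. The
first component of $\ell(b,\nu)$ is therefore
\begin{equation}\label{eq:ell}
  -\grad_\Sigma\beta+n\,\big(\dd\alpha/\omega+\beta\dv\zeta-\nu\big).
\end{equation}

(i) If $\ell(b,\nu)=0$, then $\beta$ is parallel, hence constant. Taking the mean
of the trace of the normal part gives $\beta A'(0)=\nu$, by \eqref{eq:area}. In
the free case, the last component of $\ell$ gives $\beta=0$. In the fixed case,
$\nu=0$ and $A'(0)\neq0$. In both cases $\beta=\nu=0$, and the remaining condition
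is $\dd\alpha=0$. Now apply (b) and (c).

(ii) The hypothesis says that the one-form $e\cdot\dd x$ on $\Sigma$ has zero
wedge pairing with every closed form. It is therefore exact, say $\dd\beta$, and
this $\beta$ solves the tangential equation. In the free case, choose the additive
constant in $\beta$ so that $\av\beta=e_0$, and then choose $\nu$ so that the
normal equation holds in the mean. In the fixed case, use the additive constant
for the latter purpose, which is possible by \eqref{eq:area}. It remains to find
$\alpha$ such that $\dd\alpha$ is a given two-form of integral zero, and such an
$\alpha$ exists.
\end{proof}

\section{The $C$-algebras and their action}\label{sec:algebra}

Let $\Phi\in\C\langle X_1,X_2,X_3\rangle$ have commutative image $C$, and let it be
self-adjoint for the involution fixing the letters. The cyclic derivatives are
defined on words by
\[
  \partial_j(X_{i_1}\cdots X_{i_l})
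  =\sum_{s\,:\,i_s=j}X_{i_{s+1}}\cdots X_{i_l}X_{i_1}\cdots X_{i_{s-1}} .
\]
For $\hbar>0$, the \emph{$C$-algebra} $\A(\Phi,\hbar)$ is the quotient of the free
algebra by
\begin{equation}\label{eq:rel}
  [X_{j+1},X_{j+2}]=i\hbar\,\partial_j\Phi\qquad(j\bmod3).
\end{equation}
This way of deriving relations from a potential is familiar from the theory of
Calabi-Yau algebras \cite{EG10}. Rescaling $\Phi$ only rescales $\hbar$, so the
normalization $A=1$ is harmless.

For $P(x)=\sum a_lx^l$, $H=P(X)+Y^2$ and
\begin{equation}\label{eq:PhiP}
  \Phi_P=\tfrac12(H^2+Z^2-c),
\end{equation}
the relations read
\[
  [X,Y]=i\hbar Z,\qquad
  [Y,Z]=i\hbar\sum_la_l\sum_{s=0}^{l-1}X^sHX^{l-1-s},\qquad
  [Z,X]=i\hbar(YH+HY).
\]
These are exactly the relations of \cite[Section 2]{ABHHS}.

A hermitian representation is a triple $X=(X_1,X_2,X_3)$ of hermitian matrices
satisfying \eqref{eq:rel}. For such triples, equivalence is the same as unitary
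equivalence, and irreducibility means that only scalars commute with all $X_j$.

\begin{definition}\label{def:conv}
A sequence of hermitian representations of the algebras $\A(\Phi,\hbar)$, with
$\hbar\to0$ and dimensions $N$, \emph{converges to $\Sigma$} if
\[
  \|f(X)\|\to\max_\Sigma|f(x)|,\qquad N^{-1}\Tr f(X)\to\av f(x)
\]
for every non-commutative polynomial $f$.
\end{definition}

\noindent By \eqref{eq:rel} and the Leibniz rule, $(i\hbar)^{-1}[f(X),h(X)]$ is a
polynomial in $X$, independent of $\hbar$, with commutative image $\{f,h\}$. So in
a convergent sequence, commutators converge in norm to Poisson brackets.

For $N\times N$ matrices we put $\ip B{B'}=N^{-1}\Tr B^\dagger B'$, with norm
$\|\cdot\|_2$. The operator norm satisfies
\begin{equation}\label{eq:norms}
  \|B\|_2\leq\|B\|\leq N^{1/2}\|B\|_2 .
\end{equation}
Given a positive integer $k$, write $\hbar=\lambda/k$ and consider the real function
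\[
  S(X,\lambda)=N^{-1}\Tr\big(-ik[X_1,X_2]X_3-\lambda\Phi(X)\big)
\]
of a hermitian triple $X$. The number $\lambda$ is a variable in the free case and
a parameter in the fixed case. The gradient $F$ of $S$ has the components
\[
  F_j=-ik[X_{j+1},X_{j+2}]-\lambda\,\partial_j\Phi(X),\qquad
  F_0=-N^{-1}\Tr\Phi(X),
\]
where $F_0$ is the $\Lambda$-component. Thus the zeros of $F$ are the hermitian
representations, subject in the free case to $\Tr\Phi(X)=0$.

\section{Toeplitz matrices}\label{sec:toeplitz}

Let $L$ be a hermitian holomorphic line bundle with curvature $i\omega$; it has
degree one. From now on $k$ is large, and $K$ denotes constants independent of
$k$ and of $t\in M$. The space $H_k$ of holomorphic sections of $L^k$ has dimension
$k+1-g$. Let $\Pb$ be the orthogonal projection onto $H_k$, and put
$T(f)=\Pb f\Pb$. Then $T(f)^\dagger=T(\bar f)$ and $\|T(f)\|\leq\sup|f|$.

We use the following known results. The kernel of $\Pb$ satisfies
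$\Pb(q,q)=k/2\pi+O(1)$ uniformly, so that $\Tr T(f)=k\av f+O(\sup|f|)$. The
Bochner-Kodaira formula gives
\begin{equation}\label{eq:BK}
  \|\nabla s\|\leq Kk^{1/2}\|s\|\quad(s\in H_k),\qquad
  \|(1-\Pb)s\|\leq Kk^{-1/2}\|\bar\partial s\|\quad(s\text{ smooth});
\end{equation}
see \cite{MM07} for these facts. Moreover, in operator norm,
\begin{equation}\label{eq:star}
\begin{gathered}
  T(f)T(h)=T\big(fh+k^{-1}c_1(f,h)+k^{-2}c_2(f,h)\big)+O(k^{-3}),\\
  c_1(f,h)=\tfrac i2\{f,h\}-\tfrac12(\dd f,\dd h),
\end{gathered}
\end{equation}
where $c_2$ is bidifferential and $(\cdot,\cdot)$ is the bilinear pairing given by
the K\"ahler metric \cite{BMS94}, \cite[Theorem 0.3]{MM12}. By the uniform
boundedness principle, the remainder is at most $Kk^{-3}\|f\|_{C^l}\|h\|_{C^l}$
for some $l$.

We apply $T$ entrywise to $m\times m$ matrix valued functions, and
\eqref{eq:star} remains valid. The remainder is bilinear, so it may be
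differentiated with respect to parameters in $f$ and $h$. Accordingly, in Sections
\ref{sec:bundles} and \ref{sec:approx}, the symbol $O(k^{-j})$ bounds the operator
norm of a family depending on $t\in M$ \emph{and of each of its $t$-derivatives}.

\subsection{Twisting by a bundle}\label{sec:bundles}

We quantize $E_t$ through its projection $p=p_t$, as in \cite{Haw00}. Since
$T(p)^2-T(p)=O(k^{-1})$, the spectrum of $T(p)$ lies near $\{0,1\}$. The spectral
projection for the part near $1$ is
\begin{equation}\label{eq:Pi}
\begin{split}
  \Pi&=\tfrac12+\big(T(p)-\tfrac12\big)\big(1+4(T(p)^2-T(p))\big)^{-1/2}\\
     &=T\big(p+k^{-1}(1-2p)c_1(p,p)\big)+O(k^{-2}).
\end{split}
\end{equation}
Its images $V_t$ form a hermitian bundle over $M$, of rank $N$ say, with the
connection $\Pi\,\dd$. On endomorphisms this connection is
$\nabla_\tau B=\Pi(\partial_\tau B)\Pi$. For a section $b$ of $\End E$ and a scalar
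function $f$ on $\Sigma$, put
\[
  Q(b)=\Pi T(b)\Pi,\qquad \hat f=\Pi T(f1_m)\Pi .
\]
It follows at once that
\begin{equation}\label{eq:Q}
\begin{gathered}
  Q(b)=T(b)+O(k^{-1}),\qquad \hat f=Q(fp)+O(k^{-1}),\\
  Q(b)Q(b')=Q(bb')+O(k^{-1}),\qquad \Tr Q(b)=k\av\tr b+O(1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:calculus}
We have $N=r(k+1-g)+d$. For scalar functions $f,h$ there is a scalar function
$c'(f,h)$, independent of $t$, such that
\begin{align}
  \hat f\hat h&=\widehat{fh}+k^{-1}\widehat{c_1(f,h)}+O(k^{-2}),\label{eq:prod}\\
  -ik[\hat f,\hat h]&=\widehat{\{f,h\}}+k^{-1}\widehat{c'(f,h)}+O(k^{-2}).\label{eq:comm}
\end{align}
Furthermore,
\begin{align}
  -ik[\hat f,Q(b)]&=Q(\nabla_{v_f}b)+O(k^{-1}),\label{eq:cov}\\
  k\nabla_\tau\hat f&=Q(\alpha_\tau(v_f))+O(k^{-1}).\label{eq:tder}
\end{align}
\end{lemma}

\begin{proof}
First derivatives of $p$ anticommute with $1-2p$. Hence the metric term of $c_1$
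does not contribute to $\tr((1-2p)c_1(p,p))$, and
\[
  \tr\big((1-2p)c_1(p,p)\big)\,\omega=-i\tr(p\,\dd p\wedge\dd p)=d\cdot\omega .
\]
The trace of \eqref{eq:Pi} is thus $r(k+1-g)+d+O(k^{-1})$, and it is an integer.

Write $T_f=T(f1_m)$. By \eqref{eq:star} and \eqref{eq:Pi},
\begin{equation}\label{eq:TPi}
  [T_f,\Pi]=ik^{-1}T(v_fp)+O(k^{-2}).
\end{equation}
The identity $\hat f\hat h=\Pi T_fT_h\Pi+\Pi[T_f,\Pi][T_h,\Pi]\Pi$ now gives
\eqref{eq:prod}. Together with \eqref{eq:curv}, it also gives
\[
  [\hat f,\hat h]=\Pi[T_f,T_h]\Pi-k^{-2}Q(R(v_f,v_h))+O(k^{-3}).
\]
The curvature $R(v_f,v_h)$ is a scalar independent of $t$, so \eqref{eq:comm}
follows.

Next, $[\hat f,Q(b)]=\Pi[T_f,\Pi T(b)\Pi]\Pi$. By the Leibniz rule, the inner
commutator is $ik^{-1}T(v_f(pbp))+O(k^{-2})$, which proves \eqref{eq:cov}.
Finally, $\Pi(\partial_\tau\Pi)\Pi=0$ implies
$\nabla_\tau\hat f=\Pi[\partial_\tau\Pi,[T_f,\Pi]]\Pi$. Inserting \eqref{eq:TPi} and
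\eqref{eq:curv} gives \eqref{eq:tder}.
\end{proof}

\noindent The proof of \eqref{eq:cov} applies unchanged to homomorphisms
$E_t\to E_{t'}$, with $\Pi'=\Pi(t')$ on the left. Also, for any operator
$B=\Pi'B\Pi$, the Leibniz rule and \eqref{eq:TPi} give
\begin{equation}\label{eq:lift}
  k\|[T_f,B]\|_2\leq k\|\hat f(t')B-B\hat f(t)\|_2+K\|B\|_2 .
\end{equation}
Here and below we keep the normalization $\|B\|_2^2=N^{-1}\Tr B^\dagger B$ for
operators on the larger spaces.

\subsection{A compactness lemma}

The expansions above concern matrices with smooth symbols, but the Hessian of $S$
must be controlled on all matrices. For this we need an analogue of the Rellich
theorem.

For an operator $B=B\Pb$ with kernel $B(q,q')$, put
$\sigma(B)(q)=2\pi k^{-1}B(q,q)$. The Cauchy-Schwarz inequality gives
$|B(q,q)|^2\leq\Pb(q,q)\int|B(q,q')|^2\,\omega(q')$, and hence
\begin{equation}\label{eq:sigma}
  \|\sigma(B)\|_{L^2}\leq K\|B\|_2 .
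\end{equation}
Let $B_k\in\End(H_k\otimes\C^m)$ be bounded in $\|\cdot\|_2$. We say that $B_k$
\emph{converges weakly} to $b$ if $\sigma(B_k)$ does so in $L^2$. Equivalently,
$\ip{T(\phi)}{B_k}\to\ip\phi b$ for all smooth $\phi$. By \eqref{eq:sigma}, some
subsequence always converges weakly. If $B_k=\Pi(t_k')B_k\Pi(t_k)$ with $t_k\to t$
and $t'_k\to t'$, then \eqref{eq:Pi} shows that the limit satisfies
$b=p_{t'}bp_t$.

\begin{lemma}\label{lem:rellich}
If $B_k$ converges weakly to zero and $k\|[T(x_j),B_k]\|_2\leq K$ for $j=1,2,3$,
then $\|B_k\|_2\to0$.
\end{lemma}

\begin{proof}
Arguing entrywise, we may assume $m=1$. We write $B=B_k$.

\emph{Step 1: $\sigma(B)\to0$ in $L^2$.} Let $f$ be one of the $x_j$, and let
$\theta$ be the $(1,0)$ vector field with $i\omega(\cdot,\theta)=\bar\partial f$.
Then $\theta-\bar\theta=-iv_f$. For $s\in H_k$ and a $(0,1)$ field $w$, the
definition of curvature gives
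$\nabla_w(\nabla_\theta s-kfs)=\nabla_{[w,\theta]}s$. So by \eqref{eq:BK},
\[
  \|(1-\Pb)(\nabla_\theta s-kfs)\|\leq K\|s\| .
\]
Integration by parts, as in Tuynman's formula \cite{Tuy87}, gives
$\Pb\nabla_\theta s=-\Pb((\dv_\omega\theta)s)$. Consequently
\begin{equation}\label{eq:KS}
  \nabla_\theta s=k\,(fs-T(f)s)+\mathsf Es\quad(s\in H_k),\qquad\|\mathsf E\|\leq K .
\end{equation}
The kernel of $B$ is antiholomorphic in its second variable, so
\[
  \theta\,\sigma(B)=\sigma(\nabla_\theta B)
  =kf\sigma(B)-k\sigma(T(f)B)+\sigma(\mathsf EB).
\]
Subtract the complex conjugate of the same identity for $B^\dagger$. The result is
\[
  -iv_f\,\sigma(B)=-k\sigma([T(f),B])+\sigma(\mathsf EB)
  -\overline{\sigma(\mathsf EB^\dagger)} .
\]
By \eqref{eq:sigma}, the right hand side is bounded in $L^2$. The $v_j$ span
$T\Sigma$, so $\sigma(B)$ is bounded in the Sobolev space $H^1$. The classical
Rellich theorem proves the claim.

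\emph{Step 2: the kernel is concentrated near the diagonal.} By \eqref{eq:KS} and
\eqref{eq:BK}, we have $\|f\Pb-T(f)\|\leq Kk^{-1/2}$. With the hypothesis, this
gives $\|fB-Bf\|_2\leq Kk^{-1/2}$. Summing the squares over $f=x_j$ yields
\[
  k^{-1}\iint|x(q)-x(q')|^2\,|B(q,q')|^2\leq Kk^{-1}.
\]
For $\rho\geq1$, the pairs with $|x(q)-x(q')|>\rho k^{-1/2}$ therefore contribute
at most $K\rho^{-2}$ to $\|B\|_2^2$.

\emph{Step 3: near the diagonal, the kernel is controlled by $\sigma(B)$.} Let
$\Delta\subset\C$ be the unit disc. For each $\epsilon>0$ there is a $K_\epsilon$
such that every holomorphic function $h$ on $2\Delta\times2\Delta$ satisfies
\begin{equation}\label{eq:montel}
  \int_{\Delta\times\Delta}|h|^2\leq\epsilon\int_{2\Delta\times2\Delta}|h|^2
  +K_\epsilon\int_\Delta|h(z,\bar z)|^2 .
\end{equation}
Otherwise, take a sequence of counterexamples, with constants tending to infinity
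and left hand sides equal to $1$. Montel's theorem gives a non-zero limit with
$h(z,\bar z)=0$ on $\Delta$. But such a function has vanishing Taylor series.

Choose holomorphic coordinate discs $\Delta_l\subset\Sigma$ of radius
$K\rho k^{-1/2}$, centred at the points of a maximal $k^{-1/2}$-separated set. For
suitable $K$, the sets $\Delta_l\times\Delta_l$ cover the pairs left over in Step
2. The overlap of the discs $2\Delta_l$ is bounded in terms of $\rho$. On
$2\Delta_l$ there is a holomorphic frame of $L$ whose norm is $\exp O(|z|^2)$. The
norm of its $k$-th power is bounded above and below in terms of $\rho$. In this
frame $B(q,q')$ is holomorphic in $(z(q),\overline{z(q')})$. Rescale, apply
\eqref{eq:montel} and sum over $l$. Together with Step 2, this gives
\[
  \|B\|_2^2\leq K\rho^{-2}+\epsilon K_\rho\|B\|_2^2
  +K_{\rho,\epsilon}\|\sigma(B)\|_{L^2}^2 .
\]
Now let $k\to\infty$, then $\epsilon\to0$, and then $\rho\to\infty$.
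\end{proof}

\section{Representations of the $C$-algebras}\label{sec:rep}

We look for zeros of $F$ among hermitian triples on the spaces $V_t$. In the fixed
case we assume that $\lambda=1+\nu/k$, with $\nu$ in a given bounded set. All
estimates will be uniform in $\nu$.

\subsection{Approximate representations}\label{sec:approx}

\begin{proposition}\label{prop:approx}
There are $b^0\in C^\infty(\Sigma,\R^3)$ and, in the free case, $\nu\in\R$, such that
\[
  \Xi^0(t)=(X^0,\lambda^0),\qquad X^0_j=\hat x_j+k^{-1}\hat b^0_j,\qquad
  \lambda^0=1+\nu/k
\]
satisfies $F(\Xi^0)=O(k^{-2})$. In the fixed case, $b^0$ depends affinely on $\nu$.
\end{proposition}

\begin{proof}
On $\Sigma$ we have $\{x_{j+1},x_{j+2}\}=n_j$ and $C=0$. So \eqref{eq:Q},
\eqref{eq:prod} and \eqref{eq:comm} give
\[
  F(\hat x,1)=k^{-1}(\hat e,e_0)+O(k^{-2}),
\]
where the triple of scalar functions $e$ and the number $e_0$ do not depend on
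$t$. Taking hermitian parts, we may assume that they are real. In the free case,
the same formulas show that passing to $\Xi^0$ replaces $(e,e_0)$ by
$(e,e_0)+\ell(b^0,\nu)$. In the fixed case, $e$ is replaced by
$e-\nu n+\ell(b^0,0)$. Since $n$ is orthogonal to all tangent fields, it suffices
to verify the hypothesis of Lemma \ref{lem:classical}(ii) for $e$.

The action is invariant under unitary conjugation. Hence
\[
  \sum_j\ip{kF_j(\hat x,1)}{-ik[\hat x_j,Q(u)]}=0
\]
for every section $u$ of $\hf_t$. By \eqref{eq:cov}, the limit $k\to\infty$ gives
$\ip e{\delta u}=0$, for every $t$.

Next, let $t_k$ be a maximum point of $t\mapsto S(\hat x(t),1)$, and let $t_*$ be a
limit point of the $t_k$. By \eqref{eq:tder}, for unit vectors $\tau\in T_{t_k}M$,
\[
  0=k^2\partial_\tau S(\hat x,1)=\sum_j\ip{kF_j(\hat x,1)}{k\nabla_\tau\hat x_j}
   =\ip e{w_\tau}+O(k^{-1}).
\]
Thus $\ip e{w_\tau}=0$ for all $\tau\in T_{t_*}M$. By (c), $e$ is orthogonal to
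$\alpha(v)$ for every closed $\hf_{t_*}$-valued form $\alpha$. This includes the
scalar ones.
\end{proof}

\subsection{The linearized equations}

Put $D_j=-ik[X_j^0,\cdot\,]$ and $W_\tau=k\nabla_\tau X^0$. The $D_j$ are
skew-symmetric on the space $\Herm(V_t)$ of hermitian operators. By Lemma
\ref{lem:calculus},
\begin{equation}\label{eq:DW}
  D_jQ(b)=Q(\delta_jb)+O(k^{-1}),\qquad W_\tau=Q(w_\tau)+O(k^{-1}),
\end{equation}
and $W$ and its covariant derivative on $M$ are bounded in operator norm.

We write $\xi=(B,\nu)$ for elements of $\Herm(V_t)^3\oplus\Lambda$. We write
$\eta=(u,\tau)$ for pairs with $u\in\Herm(V_t)$ traceless and $\tau\in T_tM$. The
Hilbert norms on these spaces are again denoted by $\|\cdot\|_2$. Let
$\Hs=F'(\Xi^0)$ be the Hessian of $S$, and put
\[
  G\eta=(Du+W_\tau,0),\qquad \D(\xi,\eta)=(\Hs\xi+G\eta,\ G^*\xi).
\]
The image of $G$ is spanned by the infinitesimal conjugations and the variations
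of $t$. The symmetric operator $\D$ is modelled on the gauge-fixed Hessian of
Chern-Simons theory.

\begin{proposition}\label{prop:gap}
There is a $\gamma>0$ such that $\|\D\psi\|_2\geq\gamma\|\psi\|_2$ for all large
$k$, all $t\in M$ and all $\psi$. In particular,
$\|G\eta\|_2\geq\gamma\|\eta\|_2$.
\end{proposition}

\begin{proof}
Otherwise there are, along a sequence $k\to\infty$, points $t_k\to t$ and unit
vectors $\psi_k=(B_k,\nu_k,u_k,\tau_k)$ with $\D\psi_k\to0$.

We first bound the commutators. The terms of $\D$ which come from $\Phi$ or from
$W$ are uniformly bounded operators. Hence $D\times B_k+Du_k$ and $D\cdot B_k$ are
bounded in $\|\cdot\|_2$. Let $I_1,I_2,I_3$ be the quaternion units, and put
$\chi=u_k+\sum_jI_jB_{k,j}$. Then $\sum_jI_jD_j\chi$ has real part $-D\cdot B_k$
and imaginary part $D\times B_k+Du_k$, so it is bounded. The operator
$\sum_jI_jD_j$ is symmetric, and
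\[
  \Big(\sum_jI_jD_j\Big)^2=-\sum_jD_j^2+\sum_jI_j[D_{j+1},D_{j+2}].
\]
By the Jacobi identity,
\[
  [D_{j+1},D_{j+2}]=-ik\big[\lambda^0\partial_j\Phi(X^0)+F_j(\Xi^0),\,\cdot\,\big].
\]
Apply the Leibniz rule to the first term and Proposition \ref{prop:approx} to the
second. This gives
\[
  \sum_j\|D_j\chi\|_2^2\leq K+K\sum_j\|D_j\chi\|_2 ,
\]
so each $D_j\chi$ is bounded. Since $\|X^0-\hat x\|\leq K/k$, it follows from
\eqref{eq:lift} that $u_k$ and the $B_{k,j}$ satisfy the commutator bound of Lemma
\ref{lem:rellich}.

Pass to a subsequence on which $\psi_k$ converges weakly to $(b,\nu,u,\tau)$. Then
$u$ and the $b_j$ are $L^2$ sections of $\hf_t$, and $\av\tr u=0$. Take any smooth
$(b',\nu',u',\tau')$ at $t$, and extend it smoothly to nearby parameters. Let
$\psi_k'$ be $(Q(b'),\nu',Q(u'),\tau')$ at $t_k$, with the trace of $Q(u')$
removed. Then $\ip{\psi_k}{\D\psi'_k}=\ip{\D\psi_k}{\psi'_k}\to0$. By \eqref{eq:Q}
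and \eqref{eq:DW}, the limit of this relation says that, in the sense of
distributions,
\begin{equation}\label{eq:limit}
  \ell(b,\nu)+(\delta u+w_\tau,0)=0,\qquad\delta\cdot b=0,\qquad
  \ip b{w_{\tau'}}=0\ \text{ for all }\tau'.
\end{equation}
The principal part of this system is $\sum_jI_j\delta_j$. It is elliptic because
the $v_j$ span $T\Sigma$, so $b$ and $u$ are smooth.

The operator $\ell$ is symmetric and annihilates $(\delta u+w_\tau,0)$. The two
terms of the first equation in \eqref{eq:limit} are therefore orthogonal, and
both vanish. Lemma \ref{lem:classical}(i) and $\av\tr u=0$ give $\tau=0$ and
$u=0$. Also, $(b,\nu)$ lies in the kernel of $\ell$, while the last two equations
say that it is orthogonal to this kernel. So the weak limit is zero. Lemma
\ref{lem:rellich} now gives $\|\psi_k\|_2\to0$, which is a contradiction.
\end{proof}

\subsection{Reduction to the moduli space}

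We follow the variational Lyapunov-Schmidt method for a manifold of almost
critical points; see \cite{AM06}. The exponents matter here. The non-linear terms
are small only on a ball of radius about $k^{-3/2}$, and Proposition
\ref{prop:approx} provides the smaller error $k^{-2}$.

\begin{lemma}\label{lem:LS}
There is an $\varepsilon>0$ such that, for large $k$ and each $t\in M$, the system
\begin{equation}\label{eq:LS}
  F(\Xi^0+\xi)+G\eta=0,\qquad G^*\xi=0
\end{equation}
has exactly one solution with $\|\xi\|_2\leq\varepsilon k^{-3/2}$. It depends
smoothly on $t$, and
\begin{equation}\label{eq:xi}
  \|\xi\|_2+\|\eta\|_2\leq Kk^{-2},\qquad
  \|\nabla_\tau\xi\|_2\leq Kk^{-3/2}|\tau| .
\end{equation}
\end{lemma}

\begin{proof}
For $\|\xi\|_2\leq k^{-3/2}$, the formula for $F$ and \eqref{eq:norms} give
\begin{equation}\label{eq:lip}
  \|(F'(\Xi^0+\xi)-\Hs)\xi'\|_2\leq Kk^{3/2}\|\xi\|_2\|\xi'\|_2 .
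\end{equation}
Choose $\varepsilon\leq1$ with $K\varepsilon\leq\gamma/2$. The system is equivalent to
\[
  (\xi,\eta)=-\D^{-1}\big(F(\Xi^0+\xi)-\Hs\xi,\ 0\big).
\]
The right hand side depends only on $\xi$. It has Lipschitz constant at most $1/2$
on the given ball, and norm at most $Kk^{-2}$ at $\xi=0$. The contraction principle
gives existence, uniqueness and the first estimate. The linearization of
\eqref{eq:LS} at the solution has an inverse of norm at most $2/\gamma$, so the
solution is smooth in $t$.

Put $\Xi=\Xi^0+\xi$. The connection on $\End V$ is a derivation compatible with
the trace, so differentiating \eqref{eq:LS} gives
\begin{align*}
  F'(\Xi)\nabla\xi+G\nabla\eta
  &=-\nabla(F(\Xi^0))-(F'(\Xi)-\Hs)\nabla\Xi^0-(\nabla G)\eta,\\
  G^*\nabla\xi&=-(\nabla G)^*\xi .
\end{align*}
The operator $\nabla G$ is bounded, since
$(\nabla_{\tau'}G)(u,\tau)=(-i[W_{\tau'},u]+(\nabla_{\tau'}W)_\tau,0)$. Moreover
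$\|\nabla\Xi^0\|_2\leq K/k$. By \eqref{eq:lip}, the middle term on the right of
the first equation is at most $Kk^{-3/2}$. All other terms on the right are at
most $Kk^{-2}$. This proves the second estimate.
\end{proof}

Write $\Xi(t)=(X(t),\lambda(t))$ for this solution, and define the \emph{reduced
action}
\[
  \mathcal S:M\to\R,\qquad\mathcal S(t)=S(\Xi(t)).
\]
Let $\tilde D_j=-ik[X_j(t),\cdot\,]$ and
$\tilde G(u,\tau)=(\tilde Du,0)+k\nabla_\tau\Xi$. From \eqref{eq:xi} and
\eqref{eq:norms} we obtain
\begin{equation}\label{eq:Gt}
  \|X-X^0\|\leq Kk^{-3/2},\qquad
  \|(\tilde G-G)\eta'\|_2\leq Kk^{-1/2}\|\eta'\|_2\quad\text{for all }\eta'.
\end{equation}

\begin{proposition}\label{prop:critical}
For large $k$, we have $F(\Xi(t))=0$ if and only if $t$ is a critical point of
$\mathcal S$.
\end{proposition}

\begin{proof}
Since $\partial_\tau\mathcal S=\ip{F(\Xi)}{\nabla_\tau\Xi}$, the condition is
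necessary. Suppose that $t$ is critical. Together with unitary invariance, this
says that $F(\Xi)=-G\eta$ is orthogonal to the image of $\tilde G$. Hence
\[
  \|G\eta\|_2^2=\ip{G\eta}{(G-\tilde G)\eta}
  \leq K\gamma^{-1}k^{-1/2}\|G\eta\|_2^2 ,
\]
which forces $G\eta=0$.
\end{proof}

\subsection{Irreducibility and equivalence}

\begin{proposition}\label{prop:distinct}
For large $k$, the triples $X(t)$, $t\in M$, are irreducible and pairwise
inequivalent.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gap} and \eqref{eq:Gt}, applied to hermitian and
antihermitian parts,
\begin{equation}\label{eq:poincare}
  \|\tilde Du\|_2\geq\tfrac\gamma2\|u\|_2
  \qquad\text{for all traceless }u\in\End V_t .
\end{equation}
This proves irreducibility.

Suppose that, along a sequence $k\to\infty$, there are $t_k\neq t_k'$ and unitary
maps $U_k:V_{t_k}\to V_{t'_k}$ with $X(t_k')U_k=U_kX(t_k)$. We may assume that
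$t_k\to t$ and $t_k'\to t'$, and that $U_k$ converges weakly to a homomorphism
$\upsilon:E_t\to E_{t'}$ of class $L^2$. By \eqref{eq:lift}, the commutator bound
of Lemma \ref{lem:rellich} holds for $U_k$. Since $\|U_k\|_2=1$, it follows that
$\upsilon\neq0$.

For a smooth homomorphism $\phi:E_t\to E_{t'}$, put
$B=\Pi(t_k')T(p_{t_k'}\phi\,p_{t_k})\Pi(t_k)$. The operator
$-ik(X_j(t_k')B-BX_j(t_k))$ is orthogonal to $U_k$. By \eqref{eq:cov} and
\eqref{eq:Gt}, it equals $T(\nabla_{v_j}\phi)+o(1)$. Hence
$\ip{\nabla_{v_j}\phi}\upsilon=0$ for all $\phi$ and $j$, so $\upsilon$ is
parallel. Both bundles are irreducible, so a multiple of $\upsilon$ is an
isomorphism, and $t=t'$.

We may therefore write $t_k'=\exp_{t_k}\tau$, with $0\neq\tau=\tau_k\to0$. Identify
$V_{t_k'}$ with $V_{t_k}$ by parallel transport along the geodesic, and put
$Y=k(X(t_k')-X(t_k))$. Integrate $k\nabla X$ along the geodesic, using
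\eqref{eq:xi}, \eqref{eq:norms} and the bound on $\nabla W$. This gives
\[
  \|Y\|\leq K|\tau|,\qquad\|Y-W_\tau\|_2\leq K(|\tau|+k^{-1/2})|\tau| .
\]
The intertwining relation becomes $\tilde DU_k=iYU_k$. Write $U_k=z+U'$, with
$z\in\C$ and $U'$ traceless. By \eqref{eq:poincare} we have
$\|U'\|_2\leq K|\tau|$, so $|z|\to1$. Moreover
\[
  \tilde D(iU'/z)+Y=-YU'/z .
\]
Let $u$ be the hermitian part of $iU'/z$. Then $\|u\|_2\leq K|\tau|$ and
$\|\tilde Du+Y\|_2\leq K|\tau|^2$. Using \eqref{eq:Gt} once more, we find
\[
  \gamma|\tau|\leq\|G(u,\tau)\|_2\leq K(|\tau|+k^{-1/2})|\tau| .
\]
This is impossible for large $k$.
\end{proof}

\begin{definition}
A zero $(X,\lambda)$ of $F$ on $\C^N$ is \emph{close to the Toeplitz family} if
\[
  \|(UXU^\dagger,\lambda)-\Xi^0(t)\|_2\leq\varepsilon k^{-3/2}
\]
for some $t\in M$ and some unitary map $U:\C^N\to V_t$.
\end{definition}

\noindent We can now state the main result. The normalization $A=1$ is no longer
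assumed.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a self-adjoint non-commutative polynomial with commutative image
$C$. Let $\Sigma$ be a compact connected component of $C^{-1}(0)$ on which
$\grad C\neq0$, of genus $g$ and symplectic area $2\pi A$. Fix an integer
$r\geq1$, with $r=1$ if $g=0$.
\begin{enumerate}[(i)]
\item For every sufficiently large $N$ coprime to $r$, there are at least
$r^2(g-1)+g+2$ inequivalent irreducible triples of hermitian $N\times N$ matrices,
each of which satisfies $\Tr\Phi(X)=0$ and represents $\A(\Phi,\hbar)$ for some
$\hbar=rA/N+O(N^{-2})$.
\item Assume $A'(0)\neq0$, and fix $\kappa>0$. For every sufficiently small
$\hbar>0$, and every $N$ coprime to $r$ with $|N-rA/\hbar|\leq\kappa$, the algebra
$\A(\Phi,\hbar)$ has at least $r^2(g-1)+g+2$ inequivalent irreducible hermitian
representations of dimension $N$.
\item In both cases, $t\mapsto X(t)$ is a bijection from the critical points of
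the reduced action $\mathcal S$ onto the equivalence classes of all solutions
close to the Toeplitz family.
\item These representations satisfy $\|\Phi(X)\|=O(1/N)$, and every sequence of
them with $N\to\infty$ converges to $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $A=1$, and write $N=r(k+1-g)+d$ with $0\leq d<r$. Then $d$ is
coprime to $r$. It takes finitely many values, so we may regard it as fixed. For
(i) we use the free case, where $\hbar=\lambda(t)/k=r/N+O(N^{-2})$. For (ii) we use
the fixed case, since the hypothesis gives $k\hbar=1+O(1/k)$. Both statements now
follow from Lemma \ref{lem:count} and Propositions \ref{prop:critical} and
\ref{prop:distinct}.

In (iii), only surjectivity remains to be shown. Given a solution close to the
Toeplitz family, minimize the norm of $\xi=(UXU^\dagger,\lambda)-\Xi^0(t)$ over the
compact set of pairs $(t,U)$. Varying $U$, and varying $t$ with $U$ transported in
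parallel, shows that $G^*\xi=0$ at the minimum. Thus $(\xi,0)$ solves
\eqref{eq:LS}. By uniqueness $(UXU^\dagger,\lambda)=\Xi(t)$, and $t$ is critical by
Proposition \ref{prop:critical}.

For (iv), the bound $\|X-\hat x\|\leq K/k$ and \eqref{eq:prod} give
$\|f(X)-\widehat{f(x)}\|\leq K_f/k$ for each polynomial $f$. This proves the bound
on $\Phi(X)$, the convergence of traces, and
$\limsup\|f(X)\|\leq\max_\Sigma|f(x)|$. For the reverse inequality, use
\[
  \|f(X)\|^{2l}\geq N^{-1}\Tr\big(f(X)^\dagger f(X)\big)^l\to\av|f(x)|^{2l}
\]
and let $l\to\infty$.
\end{proof}

\section{Signature and surface area}\label{sec:signature}

In Theorem \ref{thm:main}, $\hbar N$ tends to $rA$. We now show that no other
finite limit can occur, whether or not the representations are close to a
Toeplitz family. The integer $r$ is read off from a signature, which was used as
an index of matrix triples in \cite{HL10,BD12}.

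\begin{proposition}\label{prop:mult}
If a sequence of hermitian representations converges to $\Sigma$, then every
finite limit point of $\hbar N/A$ is a positive integer.
\end{proposition}

\begin{proof}
After a translation, the origin lies in the bounded component of
$\R^3\setminus\Sigma$. Using the Pauli matrices, put
\[
  B=\sum_j\sigma_j\otimes X_j,\qquad
  \Gamma=\sum_j\sigma_j\otimes\partial_j\Phi(X),\qquad
  \Omega=1\otimes\sum_jX_j^2 .
\]
By \eqref{eq:rel}, $B^2=\Omega-\hbar\Gamma$. Definition \ref{def:conv}, applied to
$K-\sum_jX_j^2$ with $K$ large, shows that $\Omega$ is eventually bounded below by
a positive constant. Hence $B$ is invertible, and its signature is
\[
  \operatorname{sig}B=\frac2\pi\int_0^\infty\Tr B(B^2+s^2)^{-1}\,\dd s .
\]
With $\Omega_s=(\Omega+s^2)^{-1}$, we have
\[
  (B^2+s^2)^{-1}=\Omega_s+\hbar\,\Omega_s\Gamma\Omega_s+O\big(\hbar^2(1+s^2)^{-3}\big).
\]
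The first term does not contribute, since the Pauli matrices are traceless. For
the second, approximate $\Omega_s$ by polynomials in $\Omega$, and use the
convergence of traces and dominated convergence. This gives
\[
  \frac{\operatorname{sig}B}{\hbar N}\to
  \frac4\pi\av\int_0^\infty\frac{x\cdot n}{(|x|^2+s^2)^2}\,\dd s
  =\av\frac{x\cdot n}{|x|^3}=\pm\frac{4\pi}{2\pi A},
\]
where the last step is Gauss' law. Since $B$ has size $2N$, its signature is even.
It is eventually non-zero, because the limit is non-zero. So $\hbar N/A$ equals the
positive integer $\frac12|\operatorname{sig}B|$ times $1+o(1)$.
\end{proof}

\section{Comparison with the torus and sphere algebras}\label{sec:comparison}

Let $\Phi=\Phi_P$ be as in \eqref{eq:PhiP}, where $P$ has even degree and positive
leading coefficient. The algebra does not depend on $c$. Suppose that $C^{-1}(0)$
is a connected regular surface for all $c$ in an open interval $I$. Using $x$ and
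$h=P(x)+y^2$ as coordinates, and putting $\rho=\sqrt c$, one finds
\begin{equation}\label{eq:period}
  \pi A=\iint_{P(x)<h,\ |h|<\rho}
  \frac{\dd x\,\dd h}{\sqrt{h-P(x)}\,\sqrt{\rho^2-h^2}} .
\end{equation}

First take $P=x^2-\mu$ and write $\hbar=\tan\theta$. For the spheres,
$|\mu|<\sqrt c$, formula \eqref{eq:period} gives $A=\arccos(-\mu/\sqrt c)$. The
irreducible representations found in \cite{ABHHS} satisfy
$\sqrt c\cos N\theta+\mu\cos\theta=0$ and $(N+1)\theta\leq\pi$. So $\hbar N\to A$,
and only $r=1$ occurs.

For the tori, $\mu>\sqrt c$, formula \eqref{eq:period} gives $A=\pi$,
independently of $c$. For small $\hbar$, the irreducible representations in
\cite{ABHHS} require $\theta=\pi r/N$ with $r$ coprime to $N$. They depend on two
real parameters, which is the dimension of $M$. Thus Theorem \ref{thm:main} would
be false without the restriction on $r$ for $g=0$, without coprimality, or without
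the hypothesis $A'(0)\neq0$ in part (ii).

In higher genus, the last hypothesis holds for almost all levels.

\begin{lemma}\label{lem:nonconstant}
If $\deg P=2g\geq4$, then the zeros of $\dd A/\dd c$ form a discrete subset of $I$.
\end{lemma}

\begin{proof}
The flow of $\zeta$ is analytic, so $A$ is real analytic on $I$. It suffices to
show that $A$ is not constant. For $\operatorname{Im}h>0$, put
$J(h)=\int_\R(h-P(x))^{-1/2}\,\dd x$, with the principal square root. The
integral converges absolutely. Deforming the $h$-contour for each $x$ turns
\eqref{eq:period} into
\[
  2\pi A=\Psi(\rho)+\overline{\Psi(\bar\rho)},\qquad
  \Psi(\rho)=\int_{-\rho}^{\rho}\frac{J(h)\,\dd h}{\sqrt{\rho^2-h^2}},
\]
where the contour lies in the upper half plane.

The function $J$ is an integral of the holomorphic form $\dd x/y$ on the curve
$y^2=h-P(x)$, along a path with end points at infinity. It therefore continues
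analytically along every path which avoids the finitely many critical values of
$P$. After the substitution $x=|h|^{1/(2g)}x'$, $y=|h|^{1/2}y'$, the curves have a
smooth limit as $h\to\pm\infty$. So each branch of $J$ is $O(|h|^{-a})$ along the
real axis, where $a=\frac12-\frac1{2g}>0$.

Start from a generic $\rho$, and continue $\Psi$ along a path with increasing real
part which ends on the positive real axis. Choose the path so that $\pm\rho$ avoid
the critical values. The contour is prolonged by the paths of $\pm\rho$.
Eventually it consists of a fixed compact part and two real segments. These
contribute $O(\rho^{-1})$ and $O(\rho^{-a})$, respectively. The same holds for the
conjugate path. Hence the continuation of $A$ tends to zero, and $A$ cannot be a
positive constant.
\end{proof}

\noindent Theorem \ref{thm:main} with $r=1$ now gives the following.

\begin{corollary}
Let $g\geq2$, and let $P$ be a polynomial of degree $2g$ as above, whose level
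surfaces for $c\in I$ have genus $g$. Such polynomials are constructed in
\cite[Section 1]{ABHHS}.
\begin{enumerate}[(i)]
\item For each $c\in I$ and every sufficiently large $N$, the relations of
\cite{ABHHS} have at least $2g+1$ inequivalent irreducible hermitian solutions of
size $N$, with $\hbar=A/N+O(N^{-2})$ and $\Tr(H^2+Z^2)=cN$.
\item For each $c$ outside a discrete subset of $I$, and every sufficiently small
$\hbar>0$, the algebra $\A(\Phi_P,\hbar)$ has at least $2g+1$ inequivalent
irreducible hermitian representations of dimension $\lfloor A/\hbar\rfloor$.
\end{enumerate}
In both cases the representations converge to the surface $(P(x)+y^2)^2+z^2=c$.
\end{corollary}

\end{document}
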